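\documentclass{amsart}

\usepackage{amsmath,amssymb}

\title
[Contact $5$-manifolds in a Darboux chart]
{The complete obstruction for codimension two contact embeddings of $5$-manifolds in a Darboux chart}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Os}{\Omega^{\mathrm{Spin}}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Int}{Int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
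For a closed cooriented contact $5$-manifold $(M,\xi)$ we define a class $\kappa(\xi)\in H^4(M;\Z)$, a canonical half of $c_1(\xi)^2+c_2(\xi)$.
We prove that $(M,\xi)$ is a contact submanifold of the standard contact $\R^7$ if and only if $c_1(\xi)$ and $\kappa(\xi)$ vanish.
No assumption is made on the fundamental group, and no smooth embedding is assumed to exist.
It follows that Kasuya's obstruction $c_1$ is the only one for Stein fillable contact $5$-manifolds.
On the other hand, we construct a contact $5$-manifold with vanishing Chern classes which embeds in $\R^7$ smoothly, but not as a contact submanifold.
\end{abstract}

\maketitle

\section{Introduction}
This paper determines which closed contact $5$-manifolds occur as contact submanifolds of the standard contact space $(\R^7,\eta_0)$, or equivalently of the standard contact $7$-sphere.
All contact structures are cooriented.
A contact embedding of $(M,\ker\alpha)$ in $(N,\ker\beta)$ is an embedding $f$ such that $f^*\beta$ is a positive function times $\alpha$.
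Throughout, $M$ is closed and connected, and (co)homology has integer coefficients unless others are shown.

Kasuya \cite{Ka} proved that $c_1(\xi)=0$ whenever $(M,\xi)$ is a codimension two contact submanifold of a contact manifold $N$ with $H^2(N)=0$.
For $N=\R^{2n+1}$ his argument gives the vanishing of all Chern classes of $\xi$.
We find that in dimension five there is a further obstruction.
A contact $5$-manifold $(M,\xi)$ is stably complex, and it bounds a compact stably complex manifold $W$ with $H^4(W)$ torsion free.
The class $c_1(W)^2+c_2(W)$ is divisible by $2$, and
$$\kappa(\xi)=\frac{c_1(W)^2+c_2(W)}{2}\,\Big|_M\in H^4(M)$$
does not depend on $W$ (Section~\ref{prelim}).
Thus $2\kappa(\xi)=c_1(\xi)^2+c_2(\xi)$.

\begin{theorem}\label{obstruction}
Let $(N^7,\eta)$ be a contact manifold with $H^2(N)=H^4(N)=0$.
Then every closed contact submanifold $(M^5,\xi)$ of $(N,\eta)$ satisfies $\kappa(\xi)=0$, in addition to $c_1(\xi)=0$.
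\end{theorem}

We recall what is known about existence.
Kasuya \cite{Ka} embedded every contact $3$-manifold with $c_1=0$ in some contact structure on $\R^5$.
Etnyre and Furukawa \cite{EF} and Pancholi and Pandit \cite{PP} obtained embeddings in the standard structure for large classes of contact $3$-manifolds.
Casals, Pancholi and Presas \cite{CPP} then proved the existence h-principle for codimension two contact embeddings; see also Honda and Huang \cite{HH}.
Together with \cite{Ka}, it shows that $c_1$ is the only obstruction in dimension three.
In higher dimensions the h-principle leaves two questions: whether $M$ has a smooth codimension two embedding at all, and whether some such embedding is formally contact.
Pancholi and Pandit \cite{PP} settled the simply connected $5$-dimensional case, in which $H^4(M)=0$ and the condition is again $c_1(\xi)=0$.
Nath and Saha \cite{NS} considered boundaries of Lefschetz fibrations; in dimension five their contact structure is chosen rather than prescribed.
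Our main result answers both questions for all contact $5$-manifolds.

\begin{theorem}\label{embedding}
A closed contact $5$-manifold $(M,\xi)$ has a contact embedding in $(\R^7,\eta_0)$ if and only if $c_1(\xi)=0$ and $\kappa(\xi)=0$.
\end{theorem}

\begin{corollary}\label{special}
Let $(M,\xi)$ be a closed contact $5$-manifold.
\begin{enumerate}
\item If $(M,\xi)$ is Stein fillable, it has a contact embedding in $(\R^7,\eta_0)$ if and only if $c_1(\xi)=0$.
\item If $H_1(M)$ has no element of order $8$, it has a contact embedding in $(\R^7,\eta_0)$ if and only if $c_1(\xi)=0$ and $c_2(\xi)=0$.
\end{enumerate}
\end{corollary}

The hypothesis in (2) cannot be dropped.
Indeed $\kappa$ is not determined by the Chern classes, even when the underlying manifold is fixed and embeds smoothly.

\begin{theorem}\label{examples}
\begin{enumerate}
\item Let $(M_d,\xi_d)$ be the Boothby--Wang circle bundle over a K3 surface whose K\"ahler class is $d$ times a primitive integral class.
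The Chern classes of $\xi_d$ vanish if and only if $d$ divides $24$.
A contact embedding in $(\R^7,\eta_0)$ exists if and only if $d$ divides $12$.
\item There is a closed $5$-manifold $M$ with two contact structures $\xi_0,\xi_1$, both with vanishing Chern classes,
such that $(M,\xi_0)$ has a contact embedding in $(\R^7,\eta_0)$, while $(M,\xi_1)$ has no contact embedding in $\R^7$ with any contact structure.
\end{enumerate}
\end{theorem}

The contact geometry we use consists of the h-principles of \cite{CPP} and \cite{BEM}.
The new part of the work is topological: Theorem~\ref{smooth} characterizes the closed spin $5$-manifolds which embed smoothly in $\R^7$ with a prescribed spin structure.
The corresponding problem for $4$-manifolds in $\R^6$ was solved by Cappell and Shaneson \cite{CS}; see also Ruberman \cite{Ru}.
Our construction follows the classical plan of embedding $M$ in some manifold and then doing surgery in the complement, which we control by the bordism methods of Kreck \cite{Kr}.
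The passage from spin structures to almost contact structures is modelled on the $3$-dimensional argument of \cite{Ka}.
We do not treat contact manifolds of dimension greater than five.

\section{Preliminary}\label{prelim}

\subsection{Bordism and surgery}
We use the following groups \cite{St}:
$$\Os_j=\Z,\ \Z/2,\ \Z/2,\ 0,\ \Z,\ 0,\ 0,\ 0\quad (j=0,\dots,7),\qquad
\Os_6(\CP^\infty)\cong\Omega_4^{\Spin^c}\cong\Z^2 .$$
A map is $k$-connected if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$.
Surgery below the middle dimension gives the following.

\begin{theorem}[Proposition 4 of \cite{Kr}]\label{surgery}
Let $G=\Spin$ or $\mathrm U$, and let $B$ be a connected complex with finite skeleta.
Let $X$ be a compact manifold of dimension $m\geq4$ with a stable $G$-structure and a map to $B$.
Then surgeries in the interior of $X$, compatible with these data, make the map $X\to B\times BG$ $[m/2]$-connected.
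\end{theorem}

Since $B\Spin$ is $3$-connected, in the spin case with $m\geq 6$ the resulting map $X\to B$ is $3$-connected.

\begin{lemma}\label{coboundary}
A closed spin (resp.\ stably complex) $5$-manifold $M$ bounds a compact spin (resp.\ stably complex) manifold $W$ such that
$H^3(W)$, $H^3(W,M)$ and $H^4(W)$ are torsion free.
\end{lemma}

\begin{proof}
Choose a map $M\to P=(\CP^\infty)^r$ such that $H^2(P)\to H^2(M)$ is onto.
We have $\Omega^{\mathrm U}_5(P)=0$, because $H_*(P)$ and $\Omega_*^{\mathrm U}$ are free and concentrated in even degrees.
In the Atiyah--Hirzebruch spectral sequence for $\Os_*(P)$, the only nonzero term of total degree $5$ is $E^2_{4,1}=H_4(P;\Z/2)$.
The differential $d_2$ leaving it is dual to $Sq^2$, and the one entering it is reduction mod $2$, which is onto, followed by the dual of $Sq^2$ \cite{Te}.
On $H^*(P;\Z/2)=\Z/2[x_1,\dots,x_r]$ the operation $Sq^2$ is the derivation with $Sq^2x_i=x_i^2$.
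It has no cohomology in positive degrees: this is clear for $r=1$, and follows in general from the K\"unneth formula.
Hence $E^3_{4,1}=0$ and $\Os_5(P)=0$.

So $M$ bounds a manifold $W$ over $P$.
By Theorem~\ref{surgery} we may assume that $H_2(W)\cong H_2(P\times BG)$.
This group is free, so $H^3(W)$ is torsion free.
As $H^2(W)\to H^2(M)$ is onto, $H^3(W,M)$ injects into $H^3(W)$ and is torsion free too.
Therefore so is $H_2(W,M)\cong H^4(W)$.
\end{proof}

\subsection{The class $\kappa$}
The next lemma is a well-known consequence of Wu's formula; compare \cite{Wa}.

\begin{lemma}\label{wu}
Let $Y$ be a manifold of dimension at most $7$, possibly noncompact or with boundary.
If $Y$ is stably complex, then $c_1(Y)^2+c_2(Y)\in 2H^4(Y)$.
If $Y$ is spin, then $p_1(Y)\in4H^4(Y)$.
\end{lemma}

\begin{proof}
If $Y$ is closed and oriented, its total Wu class is $1+v_2$, so $w_4=w_2^2$.
The same identity follows for compact oriented $Y$ by doubling.
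It then holds for all oriented $Y$, because a mod $2$ cohomology class is detected on compact subsets.
In the stably complex case, $c_1^2+c_2$ reduces mod $2$ to $w_2^2+w_4=0$.
In the spin case, $p_1=2\lambda$ for an integral class $\lambda$ which reduces to $w_4$ \cite{Th}, and $w_4=0$.
\end{proof}

A contact structure $\xi$ on $M$ gives the stable complex structure $\R\oplus TM=\C\oplus\xi$, where $\C$ is spanned by the first summand and the Reeb vector field.

\begin{definition}\label{kappa}
Let $M$ be a closed $5$-manifold.
For a spin structure $\s$ on $M$, choose a compact spin manifold $W$ with boundary $(M,\s)$ and with $H^4(W)$ torsion free, and put
$$\kappa(M,\s)=\big(-\tfrac14p_1(W)\big)\big|_M\in H^4(M).$$
For a contact structure $\xi$ on $M$, choose a compact stably complex manifold $W$ with boundary $(M,\xi)$ and with $H^4(W)$ torsion free, and put
$$\kappa(\xi)=\big(\tfrac12(c_1(W)^2+c_2(W))\big)\big|_M\in H^4(M).$$
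\end{definition}

Such $W$ exist by Lemma~\ref{coboundary}.
The fractions exist in $H^4(W)$ by Lemma~\ref{wu}, and they are unique since there is no torsion.
Let $W,W'$ be two choices in the spin case.
Then $Y=W\cup_M(-W')$ is spin, so $-p_1(Y)=4y$ for some $y\in H^4(Y)$.
By uniqueness, $y$ restricts to $-\frac14p_1(W)$ on $W$ and to $-\frac14p_1(W')$ on $W'$.
Hence both choices give $y|_M$.
The same argument, with a half of $c_1(Y)^2+c_2(Y)$, shows that $\kappa(\xi)$ is well defined.

\subsection{Contact structures and spin structures}
Suppose that $c_1(\xi)=0$.
A trivialization of $\det_\C\xi$ reduces the structure group of $TM$ to the simply connected group $\SU(2)$, and so determines a spin structure.
We say that a spin structure obtained in this way is \emph{associated} with $\xi$.

\begin{lemma}\label{compare}
If $\s$ is associated with $\xi$, then $\kappa(\xi)=\kappa(M,\s)$.
Every spin structure on a closed $5$-manifold is associated with some contact structure with $c_1=0$.
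\end{lemma}

\begin{proof}
Let $W$ be a spin manifold as in Definition~\ref{kappa}.
Reductions of its spin structure to $\SU(3)$ are sections of a bundle with fiber $\Spin(6)/\SU(3)=S^7$.
Hence the reduction $TW|_M=\C\oplus\xi$ extends over $W$.
For the resulting almost complex structure, $c_1(W)=0$ and $p_1(W)=-2c_2(W)$, which proves the first assertion.

Since $\Spin(5)/\SU(2)=S^7$, every spin structure on $M$ reduces to $\SU(2)$.
The underlying almost contact structure is homotopic to a contact structure, as is every almost contact structure on a closed manifold \cite{BEM}.
Carrying the trivialization of the determinant along the homotopy proves the second assertion.
\end{proof}

\begin{definition}
A \emph{spin embedding} of $(M^5,\s)$ in a spin $7$-manifold $N$ is an orientation preserving embedding $M\times D^2\to \Int N$
which pulls the spin structure of $N$ back to the product of $\s$ with the spin structure of $D^2$.
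\end{definition}

From now on $S^1$ carries the spin structure of $\partial D^2$.

\subsection{The h-principle for codimension two contact embeddings}

\begin{theorem}[Theorem 2 of \cite{CPP}]\label{hprinciple}
Let $(M,\xi)$ and $(N,\eta)$ be contact manifolds with $\dim N=\dim M+2\geq5$, and let $f\colon M\to N$ be an embedding.
Suppose that $df$ is homotopic, through monomorphisms $TM\to TN$ covering $f$, to a monomorphism $\Psi$ such that
$\Psi^{-1}(\eta)=\xi$ as cooriented hyperplane fields and $\Psi|_\xi\colon\xi\to\eta$ is conformally symplectic.
Then $f$ is isotopic to a contact embedding.
\end{theorem}

\section{Proof of Theorem~\ref{obstruction}}

\begin{prop}\label{restriction}
If $(M^5,\s)$ has a spin embedding in $N^7$, then $\kappa(M,\s)$ lies in the image of the restriction $H^4(N)\to H^4(M)$.
\end{prop}

\begin{proof}
Let $C=N\setminus\Int(M\times D^2)$, and take $W$ as in Lemma~\ref{coboundary}.
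The manifold
$$Y=C\cup_{M\times S^1}(W\times S^1)$$
is spin and $7$-dimensional.
By Lemma~\ref{wu} there is $y\in H^4(Y)$ with $4y=-p_1(Y)$.
Let $t$ generate $H^1(S^1)$ and write
$$y|_{W\times S^1}=k\times1+l\times t,\qquad k\in H^4(W),\quad l\in H^3(W).$$
Then $4k=-p_1(W)$ and $4l=0$.
Hence $k|_M=\kappa(M,\s)$, and $l=0$ because $H^3(W)$ is torsion free.
Thus $y|_C$ and $\kappa(M,\s)\times1\in H^4(M\times D^2)$ agree on $M\times S^1$.
By the Mayer--Vietoris sequence they are restrictions of one class in $H^4(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
We begin as in \cite{Ka}.
Write $\eta|_M=\xi\oplus\nu$, where $\nu$ is the symplectic normal bundle.
The Euler class of $\nu$ is the restriction of a class in $H^2(N)=0$, and $c_1(\eta)=0$.
So we may trivialize $\nu$ and $\det_\C\eta$.
This trivializes $\det_\C\xi$; in particular $c_1(\xi)=0$.
The trivializations give a spin structure on $N$ and a spin structure $\s$ associated with $\xi$,
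for which a tubular neighborhood of $M$ is a spin embedding.
Since $H^4(N)=0$, Lemma~\ref{compare} and Proposition~\ref{restriction} give $\kappa(\xi)=\kappa(M,\s)=0$.
\end{proof}

\section{Proof of Theorem~\ref{embedding}}

Most of this section is devoted to the following smooth statement.

\begin{theorem}\label{smooth}
A closed spin $5$-manifold $(M,\s)$ has a spin embedding in $\R^7$ if and only if $\kappa(M,\s)=0$.
\end{theorem}

A closed orientable codimension two submanifold of $\R^7$ has trivial normal bundle.
So the theorem implies that a closed orientable $5$-manifold embeds smoothly in $\R^7$ exactly when it has a spin structure with $\kappa=0$.

\subsection{A bordism computation}
Fix a closed spin $5$-manifold $(M,\s)$, and write $\kappa=\kappa(M,\s)$ and $\Sigma M=M\wedge S^1$.
For an abelian group $A$ and $x\in H^1(M;A)$, let $\sigma x\colon\Sigma M\to K(A,2)$ be the suspension of $x$, and put
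$$\Phi(x)=\big[\,M\times S^1\longrightarrow\Sigma M\xrightarrow{\ \sigma x\ }K(A,2)\,\big]\in\Os_6(K(A,2)).$$
Below, $q\geq0$ is an integer and $\Z/0=\Z$.
Top-dimensional cohomology classes are identified with their values on the fundamental class.

\begin{lemma}\label{lift}
For each $x\in H^1(M;\Z/q)$ there are a closed spin $6$-manifold $Z$ and a class $u\in H^2(Z)$ such that
$$\Phi(x)=\pm[Z,\,u\bmod q],\qquad u^3\in q^2\Z,\qquad \tfrac14\,p_1(Z)u\equiv\pm\kappa x\pmod q .$$
If $q$ is even, then moreover $p_1(Z)u\equiv u^3\pmod{48}$.
\end{lemma}

\begin{proof}
Take $W$ as in Lemma~\ref{coboundary} and put $k=-\frac14p_1(W)$.
Since $H^3(W,M)$ is torsion free, the coboundary $\delta x\in H^2(W,M;\Z/q)$ is the reduction of a class $v\in H^2(W,M)$.
The image of $v$ in $H^2(W)$ vanishes mod $q$, so it equals $qc$ for some $c\in H^2(W)$.
Let $Z=W\cup_M(-W)$, let $\pi\colon Z\to W/M$ collapse the second half, and put $u=\pi^*v$.

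Since $\Os_5=\Os_6=0$, suspension is an isomorphism $\Os_5(M)\cong\Os_6(\Sigma M)$.
Up to sign, the image of $[M,\mathrm{id}]$ is represented by $M\times S^1\to\Sigma M$.
It is also represented by the composite of $\pi$ with the connecting map $W/M\to\Sigma M$,
because $\pi$ represents the fundamental class in $\Os_6(W,M)$, whose boundary is $[M,\mathrm{id}]$.
The connecting map pulls $\sigma x$ back to $\pm\delta x$.
After changing the sign of $v$ if necessary, we obtain $\Phi(x)=\pm[Z,u\bmod q]$.

Next, $u^3=v^3=q^2c^2v$ and $p_1(Z)u=-4kv$, while $kv\equiv k\,\delta x=\pm\kappa x\pmod q$.

Finally, $v$ is dual to a closed oriented $4$-manifold $F\subset\Int W$ with normal Euler class $qc|_F$.
Thus $p_1(W)v=3\sign(F)+v^3$.
If $q$ is even, then $F$ is spin, and Rokhlin's theorem gives the last assertion.
\end{proof}

\begin{lemma}\label{null}
Let $Z$ be a closed spin $6$-manifold and $u\in H^2(Z)$.
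If $u^3\in q^2\Z$ and $p_1(Z)u\in4q\Z$, then $[Z,u\bmod q]=0$ in $\Os_6(K(\Z/q,2))$.
\end{lemma}

\begin{proof}
Consider the homomorphism
$$\Os_6(\CP^\infty)\to\Z^2,\qquad [Z,u]\mapsto(u^3,\ p_1(Z)u).$$
With the standard generators $h$ and $h_i$ of the second cohomology groups, it sends
$$[\CP^3,\,ah]\mapsto(a^3,4a),\qquad [S^2\times S^2\times S^2,\ h_1+h_2+ah_3]\mapsto(6a,0)\qquad(a\in\Z).$$
Its image has rank two and its source is $\Z^2$, so it is injective.
This proves the case $q=0$.

Let $q\geq1$ and $p_1(Z)u=4qb$.
The class $[Z,u]-b[\CP^3,qh]$ is sent to a pair $(m,0)$ with $q^2\mid m$.
On every closed spin $6$-manifold, $\frac16u^3-\frac1{24}p_1u$ is an integer, being the index of a twisted Dirac operator.
Hence $6\mid m$.
The least common multiple of $6$ and $q^2$ is divisible by $6q$, since $\max(1,2e)\geq e+1$ for all $e\geq0$.
So $m=6qj$ for an integer $j$, and
$$[Z,u]=b\,[\CP^3,qh]+[S^2\times S^2\times S^2,\ h_1+h_2+qjh_3].$$
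After reduction mod $q$, the first term comes from $\Os_6=0$, and the second bounds $S^2\times S^2\times D^3$.
\end{proof}

\begin{prop}\label{vanish}
If $\kappa=0$, then $\Phi(x)=0$ for every finitely generated abelian group $A$ and every $x\in H^1(M;A)$.
\end{prop}

\begin{proof}
For cyclic $A$ this follows from Lemmas~\ref{lift} and~\ref{null}.
The map $\Phi$ is natural in $A$.
It is also additive in $x$, since addition in $[\Sigma M,K(A,2)]$ is induced by the pinch map $\Sigma M\to\Sigma M\vee\Sigma M$,
and spin bordism agrees with reduced spin bordism in degree $6$.
Every $x$ is a sum of classes coming from cyclic summands of $A$, so the general case follows.
\end{proof}

\subsection{Construction of the smooth embedding}

\begin{prop}\label{ambient}
If $\kappa(M,\s)=0$, then $(M,\s)$ has a spin embedding in a closed $2$-connected $7$-manifold $N$ such that $\pi_3(N\setminus M)\to\pi_3(N)$ is onto.
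\end{prop}

\begin{proof}
Put $A=H_1(M)$ and $B=S^1\vee K(A,2)$, and let $x\in H^1(M;A)$ correspond to the identity of $A$.
The space $B$ will be our model for the complement.
It has
$$\pi_1(B)=H_1(B)=\Z,\qquad H_2(B)=A,\qquad H_3(B)=0;$$
the last equality holds because the Hurewicz map of the simply connected space $K(A,2)$ is onto in degree $3$.

Define $g\colon M\times S^1\to B$ by first pinching $S^1$ to $S^1\vee S^1$.
On the first copy of $M\times S^1$ use the projection to $S^1$, and on the second use the map to $K(A,2)$ which defines $\Phi(x)$.
Then $g$ is constant on $M\times\{1\}$, and
\begin{equation}\label{iso}
H_{i-1}(M)\to H_i(B),\quad z\mapsto g_*(z\times[S^1]),\quad\text{is bijective for } i=1,2.
\end{equation}
Since $\Os_5=0$, collapsing the circle gives $\Os_6(B)\cong\Os_6(K(A,2))$.
This isomorphism takes $[M\times S^1,g]$ to $\Phi(x)$, which is zero by Proposition~\ref{vanish}.
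So $g$ extends over a compact spin $7$-manifold $X$ with boundary $M\times S^1$.
By Theorem~\ref{surgery} we may assume that $X\to B$ is $3$-connected.
Put
$$N=(M\times D^2)\cup_{M\times S^1}X,$$
with the spin structure which extends that of $M\times D^2$.

The homomorphisms from $\pi_1(M)\times\Z$ to $\pi_1(M\times D^2)$ and to $\pi_1(X)=\Z$ are the two projections.
So $N$ is simply connected by van Kampen's theorem.
By \eqref{iso}, the Mayer--Vietoris map
$$H_i(M\times S^1)\to H_i(M\times D^2)\oplus H_i(X)$$
is bijective for $i=1,2$.
Hence $H_2(N)=0$, and $H_3(M\times D^2)\oplus H_3(X)\to H_3(N)$ is onto.
As $M\times\{1\}$ lies in $X$, already $H_3(X)\to H_3(N)$ is onto.

Regard $X\to B$ as an inclusion.
The relative Hurewicz map $\pi_4(B,X)\to H_4(B,X)$ is onto, and $H_4(B,X)\to H_3(X)$ is onto because $H_3(B)=0$.
Their composite factors through $\pi_3(X)$.
Therefore $\pi_3(X)\to H_3(X)$ is onto, and so is $\pi_3(X)\to H_3(N)=\pi_3(N)$.
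\end{proof}

\begin{lemma}\label{finger}
Let $M^5$ be a closed submanifold of a closed manifold $N^7$, and let $L$ be a finite disjoint union of $3$-spheres.
If an embedding $j\colon L\to N$ is homotopic to a map into $N\setminus M$, then it is isotopic to an embedding into $N\setminus M$.
\end{lemma}

\begin{proof}
Call an embedding of $L$ \emph{good} if it misses some submanifold ambient isotopic to $M$.
By the isotopy extension theorem this depends only on the isotopy class of the embedding, and we must show that $j$ is good.

By general position, $j$ is homotopic to an embedding $j_0$ which misses $M$.
Since $7=2\cdot3+1$, a generic homotopy $j_t$ from $j_0$ to $j$ consists of embeddings, except at finitely many times.
At each of these, $j_t$ is an immersion with one double point, where the tracks of the two sheets in $N\times[0,1]$ cross transversally.
Up to isotopy, the passage through such a time has the following form in a chart $\R^3\times\R^3\times\R$.
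One sheet is $\R^3\times\{0\}\times\{0\}$.
The other changes from $\{0\}\times\R^3\times\{-1\}$ to $\{(0,y,b(y))\}$, where $b+1$ is a compactly supported bump function with $b(0)>0$.
Any such $b$ gives the same isotopy class.
Thus, if $j_-$ denotes the embedding before the crossing and $\gamma=\{0\}\times\{0\}\times[-1,0]$,
the embedding after the crossing is isotopic into any given neighborhood of $j_-(L)\cup\gamma$.

Suppose that $j_-$ misses a submanifold $M'$ isotopic to $M$.
Since $5+1<7$, a small isotopy of $M'$ makes it miss $j_-(L)\cup\gamma$.
So the embedding after the crossing is good.
By induction $j$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
The condition is necessary by Proposition~\ref{restriction}.
Suppose that $\kappa(M,\s)=0$, and take $N$ from Proposition~\ref{ambient}.
Since $\Os_7=0$, the manifold $N$ bounds a compact spin $8$-manifold $T$, which we may take $3$-connected by Theorem~\ref{surgery}.
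Removing an open ball from $T$ gives a cobordism $T_0$ from $N$ to the standard sphere $S^7$.

We have $H_i(T_0,N)=0$ for $i\leq3$ by connectivity.
By duality, $H_i(T_0,N)\cong\widetilde H^{8-i}(T)$, which is zero for $i\geq5$ and free for $i=4$.
The cobordism and both its ends are simply connected.
So by Smale's handle cancellation theorem \cite{Sm}, $T_0$ is obtained from $N\times[0,1]$ by attaching only $4$-handles.

As $\pi_3(N\setminus M)\to\pi_3(N)$ is onto, the link of attaching spheres is homotopic to a map into $N\setminus M$.
By Lemma~\ref{finger} we may isotope it off $M$.
After shrinking $D^2$ and the attaching regions, the handles miss $M\times D^2$.
Then $M\times D^2\times\{1\}$ lies in $S^7$.
The spin structure of $T_0$, restricted to $M\times D^2\times[0,1]$, shows that this is a spin embedding of $(M,\s)$.
It remains to remove a point of $S^7$ outside its image.
\end{proof}

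\subsection{Proof of Theorem~\ref{embedding}}

\begin{proof}
The conditions are necessary by Theorem~\ref{obstruction}.
Suppose that $c_1(\xi)=0$ and $\kappa(\xi)=0$.
Trivialize $\det_\C\xi$, and let $\s$ be the associated spin structure.
By Lemma~\ref{compare} and Theorem~\ref{smooth} there is a spin embedding $F\colon M\times D^2\to\R^7$ of $(M,\s)$.
Let $f$ be its restriction to $M\times\{0\}$.

The bundle $E=TM\oplus\R^2$ over $M$ now has two reductions to $\SU(3)$.
One is $E=\R\oplus(\xi\oplus\C)$, where $\R$ is spanned by the Reeb vector field.
The other is the pullback by $dF$ of $T\R^7=\R\oplus\eta_0$.
They induce the same spin structure, so up to homotopy they are sections of one bundle with fiber $\Spin(7)/\SU(3)$.
This fiber is a bundle over $\Spin(7)/\Spin(6)=S^6$ with fiber $\Spin(6)/\SU(3)=S^7$, and hence is $5$-connected.
Therefore the two sections are homotopic.

Lifting the homotopy to automorphisms of $E$, we deform $dF|_M$, through isomorphisms $E\to f^*T\R^7$,
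to one which preserves the summand $\R$ with its orientation and maps $\xi\oplus\C$ symplectically onto $f^*\eta_0$.
Restricting this deformation to $TM$ shows that $f$ satisfies the hypothesis of Theorem~\ref{hprinciple}.
Hence $f$ is isotopic to a contact embedding of $(M,\xi)$ in $(\R^7,\eta_0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{special}]
(1) A Stein filling $W$ has the homotopy type of a $3$-complex.
So $H^4(W)=0$, and using $W$ in Definition~\ref{kappa} gives $\kappa(\xi)=0$.

(2) When $c_1(\xi)=0$ we have $c_2(\xi)=2\kappa(\xi)$, so the conditions are necessary.
Conversely, assume that they hold, and let $\s$ be associated with $\xi$.
Apply Lemma~\ref{lift} with $q=12$.
Since $144\mid u^3$, we get $48\mid p_1(Z)u$, and so $\kappa(\xi)x=0$ for all $x\in H^1(M;\Z/12)$.
Thus the Poincar\'e dual of $\kappa(\xi)$ is killed by all homomorphisms $H_1(M)\to\Z/12$.
It follows that $\kappa(\xi)=12y$ for some $y\in H^4(M)\cong H_1(M)$.
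Now $24y=c_2(\xi)=0$.
As there is no element of order $8$, we conclude that $\kappa(\xi)=12y=0$.
\end{proof}

\begin{remark}
Consider the lens space $S^5/(\Z/q)$ with weights $a_1,a_2,a_3$ prime to $q$, with its standard contact structure.
Its total Chern class is $\prod(1+a_iy)$, where $y$ generates $H^2\cong\Z/q$.
The condition $c_1=0$ forces $q$ to be odd.
So this contact manifold embeds in $(\R^7,\eta_0)$ if and only if
$$a_1+a_2+a_3\equiv a_1a_2+a_2a_3+a_3a_1\equiv0\pmod q.$$
Examples are $q=3$ with weights $(1,1,1)$, and $q=7$ with weights $(1,2,4)$.
\end{remark}

\section{Proof of Theorem~\ref{examples}}

\subsection{Circle bundles over a K3 surface}

\begin{proof}[Proof of (1)]
Let $X$ be the K3 surface, with K\"ahler class $dh$ and $h$ primitive.
Then $M_d$ bounds the disk bundle $W$ of a complex line bundle $\mathcal L$ with $c_1(\mathcal L)=-dh$, and $\xi_d$ is the pullback of $TX$.
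Identify $H^4(W)=H^4(X)$ with $\Z$.
The intersection form of $X$ is unimodular and $H^3(X)=0$, so the Gysin sequence identifies $H^4(W)\to H^4(M_d)$ with the reduction $\Z\to\Z/d$.
Hence $c_1(\xi_d)=0$ and $c_2(\xi_d)=24\in\Z/d$.

The bundle $TW$ is the pullback of $TX\oplus\mathcal L$, and this complex structure restricts to $\xi_d\oplus\C$ on the boundary.
It has $c_1(W)=-dh$ and $c_2(W)=24$.
Since $h^2$ is even,
$$\kappa(\xi_d)=\tfrac12(d^2h^2+24)=12\in\Z/d .$$
The assertion now follows from Theorem~\ref{embedding}.
\end{proof}

\subsection{Two contact structures on one manifold}

\begin{proof}[Proof of (2)]
We use a classical configuration of eight spheres in a Kummer surface; compare \cite{Ni}.
Let $X_1$ be the minimal resolution of $T^4/\pm1$.
It is spin, has signature $-16$, and contains sixteen disjoint spheres of square $-2$.
The fundamental group of their complement is the group of affine maps $z\mapsto\pm z+\ell$ of $\R^4$ with $\ell\in\Z^4$,
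and a meridian of the sphere over the point $\ell/2$ is $z\mapsto-z+\ell$.
The homomorphism to $\Z/2$ given by the first coordinate of $\ell$ is nonzero on the meridians of exactly eight spheres.
Let $D_1,\dots,D_8$ be disjoint closed tubular neighborhoods of these eight, each identified with the oriented disk bundle $D$ of Euler number $-2$ over $S^2$.
Put $F=X_1\setminus\bigcup\Int D_i$.
Our homomorphism defines a class $a\in H^1(F;\Z/2)$ which is nonzero on each boundary component $\partial D_i\cong\R P^3$.

Let $\rho$ be an orientation reversing diffeomorphism of $\partial D=\R P^3$.
Identify spin structures for the two orientations as usual.
Then $\rho$ exchanges the two spin structures of $\R P^3$, for otherwise $D\cup_\rho D$ would be a closed spin manifold of signature $-2$.
Let $X_0$ be obtained from $X_1$ by removing each $D_i$ and gluing it back, with reversed orientation, by $\rho$.
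The spin structure that $F$ inherits from $X_1$, twisted by $a$, extends over $X_0$.
Thus $X_0$ is spin, and by Novikov additivity
$$\sign(X_0)=-16+8+8=0.$$

Let $\Delta_1,\dots,\Delta_8\subset S^2$ be disjoint closed disks, each identified with $D^2$ preserving orientation, and put $Q=S^2\setminus\bigcup\Int\Delta_i$.
For $j=0,1$, let $W_j$ be the union of $X_j\times D^2$ and $D\times S^2$ in which $D_i\times D^2$ is identified with $D\times\Delta_i$ for each $i$.
In other words, we attach $D\times Q$ to $X_j\times D^2$ along $D\times\partial Q$ and smooth the corners.
The boundary of $W_1$ is
$$M=(F\times S^1)\cup(\partial D\times Q).$$
We identify $\partial W_0$ with $M$ by using the identity on $F\times S^1$ and $\rho\times\mathrm{id}$ on $\partial D\times Q$.

The pieces $X_j\times D^2$ and $D\times S^2$ are spin and can be oriented compatibly, and the components of their intersection are simply connected.
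So $W_j$ is spin, and it induces a spin structure $\s_j$ on $M$.
By the Mayer--Vietoris sequence,
$$H^4(W_j)\cong H^4(X_j)\oplus H^4(D\times S^2)\cong\Z^2,\qquad p_1(W_j)=(3\sign(X_j),\,0).$$
Hence $\kappa(M,\s_0)=0$, and $\kappa(M,\s_1)$ is the restriction of $(12,0)$.

Fix $p\in\Int F$.
The disk $\{p\}\times D^2$ meets $X_1\times\{0\}$ once and misses $D\times S^2$, so up to sign it is dual to $(1,0)$.
Therefore $\kappa(M,\s_1)$ is Poincar\'e dual to $\pm12\mu$, where $\mu=[\{p\}\times S^1]\in H_1(M)$.
A copy of $Q$ in $\partial D\times Q$ shows that $8\mu=0$.
On the other hand, consider the class in $H^1(F\times S^1;\Z/8)$ pulled back from the generator on $S^1$,
and the class in $H^1(\partial D\times Q;\Z/8)$ pulled back from the class on $Q$ which takes the value $1$ on each $\partial\Delta_i$.
They agree on $\partial F\times S^1$, so they extend to a class on $M$ with value $1$ on $\mu$.
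Thus $\mu$ has order $8$, and $\kappa(M,\s_1)$ has order exactly $2$.

By Lemma~\ref{compare} there are contact structures $\xi_j$ on $M$ with $c_1(\xi_j)=0$ and $\kappa(\xi_j)=\kappa(M,\s_j)$.
For both of them $c_2(\xi_j)=2\kappa(\xi_j)=0$.
By Theorem~\ref{embedding}, $(M,\xi_0)$ has a contact embedding in $(\R^7,\eta_0)$.
By Theorem~\ref{obstruction}, $(M,\xi_1)$ has no contact embedding in $\R^7$ with any contact structure.
\end{proof}

\end{document}
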